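\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact circuit models for the spin-bottleneck resistance of
magnetic tunnel junctions of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spin bottlenecks in the electrodes of a magnetic tunnel junction can
change the size and the sign of its magnetoresistance. We determine,
within two-current diffusion theory, all pairs of parallel and
antiparallel resistances that a given barrier can produce with
electrodes of arbitrary shape and composition. Every device has exactly
the resistances of two elementary circuits in parallel. Layered
circuits are not sufficient, and what they miss is a path that crosses
the barrier three times. We obtain optimal bounds on the
magnetoresistance of mirror-symmetric devices, and the exact condition
under which no mirror-symmetric device made from a given ferromagnet
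can have a negative magnetoresistance.
\end{abstract}

\maketitle

The current through a magnetic tunnel junction (MTJ) depends on whether
the moments of its two ferromagnetic electrodes are parallel or
antiparallel \cite{julliere}. Memory cells and read heads require thin
barriers, and the spin accumulation in the electrodes can then
contribute to this dependence. Jungwirth and MacDonald (JM) \cite{jm}
represented this spin bottleneck by a circuit in which the two spin
channels are shorted one spin-diffusion length away from the barrier.
They found that it can reverse the magnetoresistance, and they tested
the circuit against one-dimensional transport equations for selected
parameters. Those equations can be solved exactly for layered
structures \cite{vanson,vf,rashba}, and circuit theories now handle
networks of one-dimensional elements, noncollinear moments, and
interfacial spin relaxation \cite{brataas,camsari,savero,baez}.
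Three-dimensional flow has been studied one geometry at a time, mostly
numerically \cite{hamrle,sato,strelkov}, and it has new features such
as circulating charge currents \cite{bazaliy}. To our knowledge, it has
not been determined which resistances are possible when the geometry is
unrestricted, or whether a circuit of fixed size accounts for them all.

In this paper we answer both questions. Let $R^P=1/G^P$ and
$R^A=1/G^A$ be the two-terminal resistances for parallel and
antiparallel moments, and let
\begin{equation}
MR=1-R^P/R^A
\end{equation}
as in Ref.~\cite{jm}. We give circuits whose pairs $(G^P,G^A)$ fill
exactly the closure of the set allowed by the three-dimensional
transport equations. This is the analog for an MTJ of the $G$-closure
problem for composites \cite{milton}. We describe the circuits and
their consequences first, and then derive them from transport theory.

The devices we consider are in the linear response regime and have
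collinear moments. Each electrode carries a majority ($a$) and a
minority ($i$) channel and ends on a contact at which the two are in
equilibrium. The shapes of the electrodes are arbitrary, as are the
spatial profiles of the conductivities $\sigma_{a,i}=\sigma(1\pm\beta)/2$
and of the spin-flip rate. Tunneling is local and conserves spin. The
barrier has total conductance $G_{ss'}=1/R_{ss'}>0$ between band $s$ on
the left and band $s'$ on the right. The $aa$ and $ii$ channels are
open for parallel moments, and the $ai$ and $ia$ channels for
antiparallel moments. The transparency may vary along the barrier,
provided that the ratios of the four conductances do not. Our results
do not require the Julli\`ere form,
\begin{equation}
G_{aa}=\kappa G_{ai},\quad G_{ia}=G_{ai},\quad G_{ii}=G_{ai}/\kappa ,
\label{jul}
\end{equation}
except where we say so.

A patch containing a fraction $f$ of the barrier is a circuit element
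with conductances $fG_{ss'}$ and four terminals, one for each band on
each side. We build two kinds of circuit from such elements. In a
\emph{two-channel circuit} there is a single patch. Its terminals are
joined to the contacts by resistors $r_a,r_i$ on the left and
$r_a',r_i'$ on the right, with values in $[0,\infty]$, so that
\begin{align}
G^P&=\frac{1}{r_a+R_{aa}+r_a'}+\frac{1}{r_i+R_{ii}+r_i'},\nonumber\\
G^A&=\frac{1}{r_a+R_{ai}+r_i'}+\frac{1}{r_i+R_{ia}+r_a'} .
\label{two}
\end{align}
An \emph{island circuit} has up to three patches and no electrode
resistors. Each side has one floating node, its island, and each
terminal is shorted either to the contact or to the island on its own
side. Our main result is the following.

(I) \emph{Every device has the same $G^P$ and $G^A$ as two circuits
that share its barrier and are connected in parallel, each being a
two-channel or an island circuit. Conversely, every such combination is
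a limit of devices with the same $G_{ss'}$.}

Equivalently, the closure of the attainable region in the $(G^P,G^A)$
plane is the convex hull of the points given by these circuits. The
islands cannot be omitted. Take $G_{ai}=G_{ia}$, and put on the islands
the left $a$ terminal of patch 1, the left $i$ and right $a$ terminals
of patch 2, and the right $a$ terminal of patch 3. Then
\begin{align}
G^P&=(f_1+f_3)G_{ii},\nonumber\\
G^A&=G_{ai}\left[1+(f_1^{-1}+f_2^{-1}+f_3^{-1})^{-1}\right].
\label{zigzag}
\end{align}
The last term describes current that tunnels to the right island, back
to the left island, and forward again. For the barrier (\ref{jul}) with
$\kappa=10$ and $G_{ai}=1$, three equal patches give $G^P=1/15$ and
$G^A=10/9$. This violates
\begin{equation}
G^A\le 1+G^P/1.69 ,
\label{example}
\end{equation}
which we show below to hold for every layered (laterally uniform)
device, and hence for every parallel array of them.

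The devices of Ref.~\cite{jm} have identical electrodes. Their natural
generalization is a mirror-symmetric device, in which the electrodes
are reflections of each other in the barrier and $G_{ai}=G_{ia}$. We
label the bands so that $G_{aa}\ge G_{ii}$. Only one island circuit is
then needed, which we call the \emph{loop circuit}. It has the two $i$
terminals of a patch of fraction $f$ on the contacts, and all other
terminals on the islands:
\begin{equation}
R^P=\frac{R_{ii}}{f},\qquad
R^A=R_{ai}\left[\frac{2}{f}+\frac{1}{2(1-f)}\right].
\label{loop}
\end{equation}

(II) \emph{For mirror-symmetric devices, both parts of} (I) \emph{hold
with loop circuits and symmetric ($r_s=r_s'$) two-channel circuits
alone. If $R_{aa}\le R_{ai}$, then}
\begin{equation}
\frac{R^P}{R^A}\le
\max\left\{1,\ \frac{4}{(1+\sqrt\eta)^2},\ \frac{R_{ii}}{2R_{ai}}\right\},
\label{lower}
\end{equation}
\emph{where $\eta=(2R_{ai}-R_{aa})/R_{ii}$, and this bound is optimal.
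For layered devices the optimal bound is obtained by deleting the last
entry.}

A further reduction occurs when $\beta$ is constant, as it is for
electrodes made from one ferromagnet. The JM circuit for this material
has
\begin{align}
R^A&=2r_0+\tfrac12(r_a+r_i+R_{ai}),\nonumber\\
R^P&=2r_0+\left[\frac{1}{2r_a+R_{aa}}+\frac{1}{2r_i+R_{ii}}\right]^{-1},
\label{jmc}
\end{align}
with $r_0=(1-\lambda)\rho$ and $r_{a,i}=2\lambda\rho/(1\pm\beta)$. Here
$\rho\in[0,\infty]$ is the resistance of one electrode and
$\lambda\in[0,1]$ is its unshorted fraction. We write
$MR_T=1-2G_{ai}/(G_{aa}+G_{ii})$ for the magnetoresistance of the bare
barrier, and define
\begin{equation}
b(\xi)=\frac{(1+\xi)^2R_{aa}+(1-\xi)^2R_{ii}}{2R_{ai}} .
\end{equation}

(III) \emph{Mirror-symmetric devices with constant $\beta$ obey the
optimal bound}
\begin{equation}
\frac{R^P}{R^A}\le
\min_{|\xi|\le1}\max\{1,\ 1-2\beta\xi+\xi^2,\ b(\xi)\}.
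\label{single}
\end{equation}
\emph{For the barrier} (\ref{jul}) \emph{with polarization
$P_T=(\kappa-1)/(\kappa+1)>0$, they all have $MR\ge0$ if and only if}
\begin{equation}
\beta\ge\beta_c=\frac{P_T}{2+\sqrt{2(1-P_T^2)}} .
\label{betac}
\end{equation}
\emph{If $\beta^2\le MR_T$, both parts of} (I) \emph{hold for these
devices with JM circuits of the same $\beta$ alone.}

These results limit the magnetoresistance from below. The limit from
above is simpler and needs no symmetry of the electrodes. If
$G_{ai}=G_{ia}$ and $|\beta|\le\beta_0$ everywhere, the optimal bound is
\begin{equation}
MR\le\max\{\beta_0^2,\ MR_T\}.
\label{upper}
\end{equation}

To illustrate, consider the two barriers used in Ref.~\cite{jm}. For
$\kappa=2$, Eq.~(\ref{lower}) gives a least $MR$ of about $-0.15$, and
a layered device reaches it. For $\kappa=10$, layered mirror-symmetric
devices reach only about $-0.94$, whereas the true infimum is $-4$. As
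$\kappa\to\infty$ the layered limit tends to $-3$, while the true limit
$1-\kappa/2$ diverges. With a single ferromagnet, on the other hand, no
mirror-symmetric shape gives a magnetoresistance outside the range of
the JM circuit. The thresholds (\ref{betac}) are $\beta_c=1/10$ for
$\kappa=2$ and $\beta_c\approx0.29$ for $\kappa=10$. Since
$\beta_c<P_T/2$, a bulk polarization of half the tunneling polarization
always protects the sign.

We now turn to the transport theory. Hold the left contact at potential
$1$ and the right contact at $0$. Write the electrochemical potentials,
in voltage units, as $1-x_s(\mathbf r)$ on the left and
$y_s(\mathbf r)$ on the right. The power dissipated in an electrode is
\cite{regularity}
\begin{equation}
W[x]=\int\!\left[\sigma_a|\nabla x_a|^2+\sigma_i|\nabla x_i|^2
+\gamma(x_a-x_i)^2\right]d^3r ,
\end{equation}
where $\gamma\ge0$ fixes the local spin-diffusion length through
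$l_s^{-2}=\gamma(\sigma_a^{-1}+\sigma_i^{-1})$. An element of the
barrier has conductances $G_{ss'}d\nu$, with $\int d\nu=1$. If
$z=(x_a,x_i,y_a,y_i)$ are its terminal values, it dissipates
$p(z)d\nu$ for parallel and $q(z)d\nu$ for antiparallel moments, where
\begin{align}
p&=G_{aa}(1-x_a-y_a)^2+G_{ii}(1-x_i-y_i)^2,\nonumber\\
q&=G_{ai}(1-x_a-y_i)^2+G_{ia}(1-x_i-y_a)^2 .
\end{align}
We call the two quantities that are squared in $q$ the $A$ voltages.
The two-current equations \cite{jm,vanson,vf} and their boundary
conditions are the Euler--Lagrange equations of
\begin{equation}
G^P=\min\Big\{W_L[x]+W_R[y]+\int p\,d\nu\Big\},
\label{dirichlet}
\end{equation}
with $x$ and $y$ vanishing on the contacts. Replacing $p$ by $q$ gives
$G^A$. The minimizers can be taken to lie in $[0,1]$, because clipping
all potentials to this interval enlarges no potential difference.

Our tool is the contraction property of Dirichlet forms \cite{bd}.
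Suppose that $\phi(0)=0$ and $|\phi(t)-\phi(t')|\le K|t-t'|$, and put
$c=K^2$. Applying $\phi$ to both spin components gives
$W[\phi(x)]\le cW[x]$ in any electrode. Now take one such function for
each electrode, and suppose that
\begin{equation}
q(\phi(z))\le c\,p(z)+d
\label{local}
\end{equation}
for all values $z$ taken by the parallel solution. Using the
transformed parallel solution as a trial function for $G^A$, we obtain
\begin{equation}
G^A\le c\,G^P+d .
\label{line}
\end{equation}
To prove (I) we show that, whenever (\ref{line}) with $c>0$ holds for
all two-channel and island circuits, there are functions that satisfy
(\ref{local}) on all of $[0,1]^4$. The argument has three steps.

First we use the two-channel circuits. Let $z$ be such that both $A$
voltages of $Kz$ are positive, and let $I_n>0$ be the current that they
drive through terminal $n$. With resistors $r_n=Kz_n/I_n$, the values
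$Kz$ solve Kirchhoff's equations for antiparallel moments. This circuit
therefore has $G^A=cw+q(Kz)$, where $w=\sum_{z_n>0}z_n^2/r_n$. Using
$z$ as a trial state gives $G^P\le w+p(z)$. Hence (\ref{line}) implies
\begin{equation}
q(Kz)\le c\,p(z)+d .
\label{linear}
\end{equation}

Second we use the island circuits. Let $h_1\ge h_2$ be $G_{ai}$ and
$G_{ia}$ in order of size. Call a patch \emph{central} if the terminals
of the $h_1$ channel are on the contacts and those of the $h_2$ channel
are on the islands. By itself it has $G^P=0$ and $G^A=h_1$, so
$d\ge h_1$. If $d\ge h_1+h_2$, then $\phi=0$ satisfies (\ref{local}).
Otherwise we write
\begin{equation}
d=h_1+h_2\epsilon^2,\qquad 0<\epsilon<1 ,
\end{equation}
and recover (\ref{line}) for $d=h_1$ by letting $\epsilon\to0$.

Call a patch \emph{left-sided} if one or both of its left terminals are
on the island and the rest are on the contacts. For each of these three
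wirings, let $h$ be the total conductance of the antiparallel channels
that end on the island, and let $\bar h=h_1+h_2-h$. Let $g$ be the
conductance of the parallel channel that avoids the island, with $g=0$
if there is none. Define $\Delta_L>0$ as the least of the three numbers
$[(cg+d-\bar h)/h]^{1/2}$. Then, for all three wirings,
\begin{equation}
hD^2+\bar h\le cg+d\qquad(0\le D\le\Delta_L).
\label{onesided}
\end{equation}
Define $\Delta_R$ in the same way. We claim that
\begin{equation}
S\equiv\Delta_L+\Delta_R+\epsilon\ge1 .
\label{sum}
\end{equation}
To see this, combine the minimizing left-sided wiring, a central patch,
and the minimizing right-sided wiring, with fractions chosen so that
$f_Lh_L\Delta_L=f_0h_2\epsilon=f_Rh_R\Delta_R$. For antiparallel
moments the conductances $f_Rh_R$, $f_0h_2$ and $f_Lh_L$ are in series
between the contacts. The voltages across them have magnitudes
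$\Delta_R/S$, $\epsilon/S$ and $\Delta_L/S$, and all other channels
join the contacts directly. If $S<1$, adding up the power gives
\begin{equation*}
G^A>f_L(cg_L+d)+f_0d+f_R(cg_R+d).
\end{equation*}
For parallel moments each island is connected only to the opposite
contact, so $G^P=f_Lg_L+f_Rg_R$. This contradicts (\ref{line}) and
proves (\ref{sum}).

Third we construct $\phi$. By (\ref{sum}) there are
$E_L\in[0,\Delta_L]$ and $E_R\in[0,\Delta_R]$ with
$E_L+E_R=1-\epsilon$. On each side put
\begin{equation}
D=\min\{E,K\},\qquad \phi(t)=\min\{Kt,\ 1-D\},
\end{equation}
and call a terminal \emph{capped} if its value $t$ has $Kt>1-D$. On
$[0,1]^2$ we have $\phi_L(x)+\phi_R(y)\le1+\epsilon$. Indeed, the sum
is at most $(1-K)+K$ if either $D$ equals $K$, and at most $2-E_L-E_R$
otherwise. Both $A$ voltages of $\phi(z)$ thus lie in $[-\epsilon,1]$.
If one of them is not positive, then $q\le h_1+h_2\epsilon^2=d$. We may
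therefore assume that both are positive.

If no terminal is capped, (\ref{local}) is (\ref{linear}). If both
terminals on one side are capped, then $q\le(h_1+h_2)D^2\le d$ by
(\ref{onesided}). If a terminal is capped on each side, the two belong
to different antiparallel channels, since $D_L+D_R-1<0$. In that case
$q\le h_1(D_L^2+D_R^2)\le d$.

There remains the case of exactly one capped terminal. Let $h,\bar h,g$
refer to the wiring that puts this terminal alone on its island. Let
$x$ and $y$ be the terminal values of the other band, on the same and
on the opposite side respectively. The $A$ voltages are $D-Ky$ and at
most $1-Kx$. Since $D\le K$,
\begin{equation*}
q(\phi(z))\le hD^2(1-y)^2+\bar h(1-Dx)^2 .
\end{equation*}
Put $k=hD^2+\bar h-d$. If $k\le0$, then $q\le d$. Otherwise
$0<k\le cg$ by (\ref{onesided}). Also $k\le\bar hD^2$, because
$d\ge h_1\ge hD^2+\bar h(1-D^2)$. Substituting $hD^2=k+(d-\bar h)$, we
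find
\begin{align}
q(\phi(z))-d&\le k(1-y)^2-\bar hDx(2-Dx)\nonumber\\
&\le k\left[(1-y)^2-x(2-x)\right]\nonumber\\
&\le k(1-x-y)^2\le c\,p(z).
\end{align}
This establishes (\ref{local}), so (\ref{line}) holds for every device.

Exchanging the band labels of the right electrode exchanges $G^P$ and
$G^A$ and preserves both families of circuits. Inequalities
$G^P\le cG^A+d$ therefore also pass from circuits to devices. In
addition, each conductance of a device lies between zero and its
bare-barrier value, and both the origin and the bare-barrier point are
given by (\ref{two}). It follows that every closed half-plane
containing the set $\mathcal C$ of circuit points contains the point of
the device. Since $\mathcal C$ is compact, that point lies in its
convex hull.

The set $\mathcal C$ is also connected, because any island circuit can
be deformed into the bare barrier by shrinking patches and rewiring
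them at zero size. By Fenchel's theorem \cite{fenchel}, each point in
the convex hull of a compact connected planar set is a convex
combination of two points of the set. A combination with weights
$\alpha$ and $1-\alpha$ is a parallel connection in which the circuits
take these shares of the barrier, with their resistors rescaled
accordingly. This proves the first part of (I).

For the converse, a two-channel circuit is a pair of uniform slabs with
$\gamma=0$, or a limit of such pairs. To realize an island circuit,
cover each face of each patch with a separate block having
$\sigma_a=\sigma_i=1/\delta$ and $\gamma=0$. Make each island a block
with $\sigma_a=\sigma_i=\gamma=1/\delta$, tied to its contact by a
filament of conductivity $\delta$. Make each short a filament with
$\gamma=0$ and with conductivity $1/\delta$ for its own band and
$\delta$ for the other. A trial function that takes the circuit values
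on the well-conducting parts gives $G\le G_{\rm circuit}+O(\delta)$. By
the Poincar\'e and trace inequalities, the terminal values of the
minimizer differ in $L^2(\nu)$ by $O(\delta^{1/2})$ from one constant
per node, which is zero for the contacts. Hence
$G\ge G_{\rm circuit}-O(\delta^{1/2})$. Letting $\delta\to0$ and
placing two devices side by side completes the proof of (I). For
symmetric circuits the construction can be made mirror symmetric.

We next prove (II). By symmetry and convexity we may set $y=x$ at
mirror points, so that
\begin{equation*}
p=\sum_sG_{ss}(1-2x_s)^2,\qquad q=2G_{ai}(1-x_a-x_i)^2 .
\end{equation*}
Clipping shows that the parallel solution lies in $[0,\frac12]$.
Suppose that (\ref{line}) holds for the circuits named in (II). For
symmetric $z$ the proof of (\ref{linear}) uses only symmetric circuits,
so it still applies. The open circuit gives $d\ge0$, and as before it
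is enough to treat $d=2G_{ai}\epsilon^2$ with $0<\epsilon<1$. Put
$D=(1-\epsilon)/2$ and take the loop circuit with $fD=2(1-f)\epsilon$.
Its three crossings carry voltages of magnitude $D$, $\epsilon$ and
$D$, so $G^A=2fG_{ai}D^2+(1-f)d$. Then (\ref{line}) gives
\begin{equation}
2G_{ai}D^2\le cG_{ii}+d .
\end{equation}
Let $\phi(t)=\min\{Kt,1-D\}$. The $A$ voltage of $\phi(z)$ is at least
$-\epsilon$, so $q\le d$ unless it is positive. If it is positive, at
most one band is capped, and if neither is we use (\ref{linear}). If
one is capped, then $K/2>1-D$ and so $K>2D$. With $t\le\frac12$ the
value of the other band, the voltage is $D-Kt\le D(1-2t)$, and
\begin{equation*}
q(\phi(z))\le(cG_{ii}+d)(1-2t)^2\le c\,p(z)+d .
\end{equation*}

For an inequality $G^P\le cG^A+d$ we take $\phi(t)=\min\{Kt,\frac12\}$.
Given $z$, choose the symmetric two-channel circuit with
$r_s=R_{ss}\phi(x_s)/[1-2\phi(x_s)]$, which is infinite when
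$\phi(x_s)=\frac12$. Its parallel solution is $\phi(z)$. It has
$G^P=cw+p(\phi(z))$ and $G^A\le w+q(z)$, where infinite resistors do
not contribute to $w$. Thus $p(\phi(z))\le cq(z)+d$, and applying
$\phi$ to the antiparallel solution transfers the inequality to the
device. The loop and two-channel families meet at the origin, so the
convexity argument given for (I) applies again.

The supremum of $R^P/R^A=G^A/G^P$ over a convex hull equals its
supremum over the generating circuits. For (\ref{loop}) this is
$R_{ii}/2R_{ai}$, approached as $f\to0$. For a symmetric two-channel
circuit put $u=2r_a+R_{aa}$ and $v=2r_i+R_{ii}$. Then
\begin{equation*}
4R^A/R^P=[u+v-(1-\eta)R_{ii}]\,(u^{-1}+v^{-1}).
\end{equation*}
If $\eta\ge1$ this is at least $4$, and it tends to $4$ as
$u=v\to\infty$. If $\eta<1$ it is at least
\begin{equation}
(u+\eta v)(u^{-1}+v^{-1})\ge(1+\sqrt\eta)^2 .
\label{cs}
\end{equation}
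Equality holds at $v=R_{ii}$ and $u=\sqrt\eta R_{ii}$, which is
admissible because $R_{aa}\le R_{ai},R_{ii}$. This proves
(\ref{lower}) and its optimality.

In a layered device $z$ is constant over the barrier, and islands are
not needed. If both $A$ voltages of $Kz$ are positive, we take
$\phi(t)=Kt$ and use (\ref{linear}). Otherwise we lower the slope until
the smaller voltage vanishes. In the mirror-symmetric case this gives
$q=0\le d$, which proves the last sentence of (II). In general it gives
$q\le h_1\le d$, since (\ref{two}) includes the point $(0,h_1)$. It is
therefore enough to check (\ref{example}) for the circuits (\ref{two}).
Writing $u$ and $v\ge10$ for the two denominators in $G^P$, we have
\begin{equation*}
G^A-1\le\frac{1}{u+v-9.1}\le\frac{1}{u+0.09\,v}\le\frac{G^P}{1.69}.
\end{equation*}
The first step uses the convexity of $1/(1+r)$, and the last uses
(\ref{cs}) with $\eta=0.09$.

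The remaining results follow from Thomson's principle, the dual of
(\ref{dirichlet}): the resistance is the least power dissipated by a
flow carrying unit current \cite{doyle}. Let $\mathbf J$ be the charge
current density of the parallel solution, and $J\,d\nu$ its current
through the barrier. Minimizing locally over the division between
spins, and dropping the spin-flip dissipation, gives
\begin{equation*}
R^P\ge\int\frac{|\mathbf J|^2}{\sigma}\,d^3r
+\frac{\int J^2d\nu}{G_{aa}+G_{ii}} .
\end{equation*}
An equal division of $\mathbf J$ needs no spin flips and is admissible
for antiparallel moments, so
\begin{equation*}
R^A\le\int\frac{|\mathbf J|^2}{\sigma(1-\beta^2)}\,d^3r
+\frac{\int J^2d\nu}{2G_{ai}} .
\end{equation*}
Comparing term by term proves (\ref{upper}). Its two entries are
approached by (\ref{jmc}) with $\rho\to0$, and with $\beta=\beta_0$,
$\lambda=1$ and $\rho\to\infty$.

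For (III) we separate charge and spin in the usual way \cite{vf},
writing $x_a=\psi+(1-\beta)m$ and $x_i=\psi-(1+\beta)m$. For constant
$\beta$ this gives $W=W_c[\psi]+W_s[m]$, with
$W_c[\psi]=\int\sigma|\nabla\psi|^2d^3r$ and
$W_s[m]=(1-\beta^2)W_c[m]+4\int\gamma m^2d^3r$. Let the barrier
currents be $j_{a,i}=(1\pm\xi)J/2$, with $\xi$ constant and
$\int J\,d\nu=1$. The least power dissipated in one electrode is
\begin{equation*}
\max_x\Big\{2\!\int\!(j_ax_a+j_ix_i)\,d\nu-W[x]\Big\}
=\rho+(\xi-\beta)^2\rho_s ,
\end{equation*}
where
\begin{align}
\rho&=\max_\psi\Big\{2\!\int\! J\psi\,d\nu-W_c[\psi]\Big\},\nonumber\\
\rho_s&=\max_m\Big\{2\!\int\! Jm\,d\nu-W_s[m]\Big\}.
\label{rho}
\end{align}
Since $W_s\ge(1-\beta^2)W_c$, the number
$\lambda=(1-\beta^2)\rho_s/\rho$ lies in $[0,1]$. By the
Cauchy--Schwarz inequality, so does $\alpha=1/\int J^2d\nu$.

In a mirror-symmetric device the two $A$ voltages coincide, so the
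exact antiparallel flow has this form with $\xi=0$. We take its profile
$J$, and use the same profile with arbitrary $\xi$ as a trial flow for
parallel moments. The result is
\begin{align}
R^A&=w_0+w_1+w_2,\nonumber\\
R^P&\le\min_{|\xi|\le1}\left[w_0+w_1(1-2\beta\xi+\xi^2)+w_2b(\xi)\right],
\label{trial}
\end{align}
with $w_0=2(1-\lambda)\rho$, $w_1=2\lambda\rho/(1-\beta^2)$ and
$w_2=R_{ai}/2\alpha$. The right-hand sides are the resistances
(\ref{jmc}) of a JM circuit that uses a share $\alpha$ of the barrier.

Equation (\ref{single}) follows at once from (\ref{trial}). For slabs
of length $l_F$, (\ref{trial}) is an equality, and (\ref{rho}) gives
the known one-dimensional result $\lambda=(l_s/l_F)\tanh(l_F/l_s)$.
Slabs thus realize all ratios of positive weights $w_n$. The bracket in
(\ref{trial}) is linear in these weights and convex in $\xi$, so the
minimax theorem shows that (\ref{single}) is optimal.

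In particular, $MR\ge0$ for all of these devices exactly when some
$\xi$ satisfies both $1-2\beta\xi+\xi^2\le1$ and $b(\xi)\le1$. The
first condition places $\xi$ between $0$ and $2\beta$. For the barrier
(\ref{jul}), the second places it between the positive roots
\begin{equation*}
\xi_\pm=P_T\,\frac{2\pm\sqrt{2(1-P_T^2)}}{1+P_T^2}.
\end{equation*}
The intervals meet if and only if $2\beta\ge\xi_-$, which is
(\ref{betac}).

Finally, let $\beta^2\le MR_T$. By (\ref{trial}), the device has a
$G^P$ at least as large as that of a JM circuit with the same $G^A$
that uses part of the barrier. By (\ref{upper}), its $G^P$ is no larger
than that of a piece of bare barrier with the same $G^A$. Both
comparison points lie in the convex hull of the JM points, which form a
compact connected set containing the origin. The device therefore lies
in this hull too, and Fenchel's theorem gives two JM circuits. Two
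pairs of slabs side by side supply the converse. This completes the
proof of (III).

The circuit representations identify which resistances can occur. They
do not give the circuit parameters of a specified shape in closed form.
For the devices of (III), however, Rayleigh's method \cite{doyle}
brackets both resistances between two JM circuits that use the whole
barrier. Setting $J=1$ in (\ref{rho}) gives upper bounds, and further
restricting $\psi$ and $m$ to be constant on the barrier gives lower
bounds. When $\beta^2>MR_T$, Eqs.~(\ref{single}) and (\ref{upper})
still give the exact range of $MR$, but we have not shown that two JM
circuits reproduce both resistances, and one must use (II). Our
realization of the island circuits requires nearly half-metallic
connections. The added inversion in (\ref{lower}) is thus a limit of
the diffusion theory, and any mirror-symmetric device that exceeds the
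layered bound must have both lateral structure and a nonuniform bulk
polarization.

\begin{thebibliography}{99}
\bibitem{regularity} Each electrode is a finite union of bounded
Lipschitz domains, each of which meets the contact in a surface of
positive area. The $\sigma_s$ are bounded above and away from zero,
$\gamma$ and the density of $\nu$ are bounded, and the potentials
belong to $H^1$. Nonmagnetic regions have $\beta=0$. Resistive or
spin-flipping interfaces inside an electrode add squared potential
differences with nonnegative weights to $W$, and leave the proofs of
(I) and (II) unchanged.
\end{thebibliography}

\end{document}
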